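# Euler characteristics of all Nakajima quiver varieties via a nonlinear substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every quiver and every stability condition, we obtain the generating series of Euler characteristics of Nakajima quiver varieties from the series at generic stability, by a change of variables that does not depend on the framing. This extends a theorem of Bertsch, Gyenge and Szendrői, which covers affine ADE diagrams, the boundary of one chamber, and sufficiently large dimension vectors. When only finitely many roots are orthogonal to the stability condition, we show that their formula at a root of unity of order $h+1$ holds for every dimension vector after a correction at a root of unity of order $h$. In affine type, this leads to quasimodular forms.

## 1. Introduction

A Nakajima quiver variety $\mathfrak M_\zeta(v,w)$ depends on a graph $D$ with vertex set $I$, on vectors $v,w\in\mathbb N^I$, and on a stability condition $\zeta\in\mathbb Q^I$. For generic $\zeta$ it is smooth, and its Betti numbers are known [Hau]. Many interesting examples, such as Uhlenbeck spaces and Hilbert schemes of Kleinian singularities, occur at nongeneric $\zeta$ and are singular. Write $\mathfrak M(v,w)$ for the smooth variety at $\zeta=(1,\dots,1)$, and set
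$$Z(w;x)=\sum_v\chi(\mathfrak M(v,w))\,x^v,\qquad Z_\zeta(w;x)=\sum_v\chi(\mathfrak M_\zeta(v,w))\,x^v .$$

Gyenge, Némethi and Szendrői [GNS] conjectured that the Euler characteristics of the Hilbert schemes of a Kleinian singularity arise from $Z(\Lambda_0;x)$ by specialising variables to roots of unity. They proved this in types A and D; for type A see also [DS, To]. Nakajima [N3] proved it in all types. Bertsch, Gyenge and Szendrői [BGS, Theorem 1.1] extended the formula to all framings and further stability conditions. Subsequent work such as [BG, CY] studies the scheme structure of these spaces. The theorem of [BGS] has three restrictions:

- the graph is of affine ADE type;
- $\zeta$ is a nonzero point on the boundary of the positive chamber;
- $v$ is sufficiently large at the vertices where $\zeta$ vanishes.

In this paper we remove all three. The substitution then becomes nonlinear.

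Let $C$ be the Cartan matrix of $D$. We multiply $I$-tuples of power series componentwise. For such a tuple $U$ and $\mu\in\mathbb Z^I$, we write $U^\mu=\prod_iU_i^{\mu_i}$, and $U^C$ is the tuple with entries $\prod_jU_j^{C_{ij}}$. Given integers $s_d$ for $0\ne d\in\mathbb N^I$, put $\Phi_i(Y)=\prod_d(1-Y^d)^{-d_is_d}$, and define tuples of series in $x$ by
$$Y_0=1,\quad Y_1=x,\quad Y_{k+1}=\frac{Y_k^2}{Y_{k-1}}\,\Phi(Y_k)^C,\qquad F=\prod_{k\ge1}\Phi(Y_k),\qquad y=xF^C .$$
Let $A_d(q)$ denote the Kac polynomials of $D$.

**Theorem 1.1** (Theorems 3.4 and 4.1). *Let $D$ be any finite graph and let $\zeta\in\mathbb Q^I$ be arbitrary. There is a unique family of integers $(s_d)$ such that*
$$\prod_{k\ge1}\Phi_i(Y_k)^k=\prod_{d\neq0,\ \zeta\cdot d=0}(1-y^d)^{-d_iA_d(1)}\qquad(i\in I).$$
*For this family and every framing $w$,*
$$Z_\zeta(w;x)=\prod_d(1-x^d)^{-s_d}\cdot F^{-w}\cdot Z(w;y).$$

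This determines every $\chi(\mathfrak M_\zeta(v,w))$. In general the first identity gives the $s_d$ by a triangular recursion. We find them in closed form for all $\zeta\ge0$ on any graph, and for all $\zeta$ on an affine ADE graph.

We also find them when the set $R_\zeta$ of roots orthogonal to $\zeta$ is finite. In this case $R_\zeta$ is an ADE root system with a base $\Sigma$, and roots of unity reappear. Let $\lambda(u)$ be the weight of $R_\zeta$ defined by $(\lambda(u),\beta)=(w-Cu)\cdot\beta$ for $\beta\in\Sigma$.

**Theorem 1.2** (Theorem 3.9). *If $R_\zeta$ is finite, then for all $v$ and $w$,*
$$\chi(\mathfrak M_\zeta(v,w))=\sum_{u\in v+\mathbb Z\Sigma}K_{\lambda(v)}(\lambda(u))\,\chi(\mathfrak M(u,w)).$$
*If $R_\zeta$ is irreducible, with Coxeter number $h$ and Weyl vector $\rho$, the kernel is*
$$K_\lambda(\nu)=\exp\Big(\frac{2\pi\sqrt{-1}\,(\nu,\rho)}{h+1}\Big)-p_\lambda(\nu)\exp\Big(\frac{2\pi\sqrt{-1}\,(\nu,\rho)}{h}\Big),$$
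*where the polynomial $p_\lambda$, defined in (3.6), depends only on $\lambda$ and the root system. In general, $K_\lambda$ is the product of the kernels of the irreducible components.*

The polynomials $p_{\lambda(v)}$ vanish when $v$ is large in the directions of $\Sigma$, and we then recover the formula of [BGS]. The correction term also extends their modularity theorem to arbitrary dimension vectors.

**Theorem 1.3** (Theorem 3.11). *Let $D$ be of affine ADE type, with minimal imaginary root $\delta$, and let $\zeta\cdot\delta\neq0$. Suppose that $w\ne 0$ is supported on vertices with $\delta_i=1$, which is no restriction in type A. For every $v$, the series*
$$\prod_{k\geq1}(1-q^k)^{|I|\,w\cdot\delta}\sum_{m\in\mathbb Z}\chi(\mathfrak M_\zeta(v+m\delta,w))\,q^m$$
*is a rational power of $q$ times a quasimodular form of mixed weight.*

The proofs in [N3, BGS] study the fibres of the map from the smooth variety to the singular one. We instead remove one semisimple quotient of a module at a time, so that all fibres are products of Grassmannians. Such correspondences go back to Nakajima [N1]; see also [Lu]. They yield a functional equation whose iteration is the substitution. For $\zeta=0$, our recursion is a form of the Kirillov–Reshetikhin $Q$-system [KNT]. The link between smooth quiver varieties and $Q$-systems or fermionic forms is due to [Lu, N2, M1].

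The paper is organised as follows. Section 2 recalls quiver varieties and root systems. Section 3 proves the substitution formula and Theorems 1.2 and 1.3, and ends with a quiver variety of negative Euler characteristic. Section 4 expresses the $s_d$ through Kac polynomials. It uses nothing from Section 3 except the formal statements of §3.1.

## 2. Preliminaries

### 2.1. Nakajima quiver varieties

The graph $D$ may have loops and multiple edges. Its Cartan matrix $C$ is $2\,\mathrm{Id}$ minus the adjacency matrix, in which a loop counts twice. Put $(d,e)=d\cdot Ce$. We order $\mathbb N^I$ componentwise. Its basis vectors are denoted by $\alpha_i$, or by $\Lambda_i$ when they are used as framings.

A *module* is a finite-dimensional module over the preprojective algebra of $D$. The ground field is $\mathbb C$ except in Section 4. Over any field, Crawley-Boevey's formula [CB1, Lemma 1] states that
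$$\operatorname{ext}^1(M,N)=\hom(M,N)+\hom(N,M)-(\dim M,\dim N),\tag{2.1}$$
where lower case denotes dimension.

Let $\mathcal A_\zeta$ be the category of modules $T$ with $\zeta\cdot\dim T=0$ and $\zeta\cdot\dim T'\le0$ for all submodules $T'$. It is abelian, of finite length, and closed under extensions. The subobjects of $T$ are the submodules with $\zeta\cdot\dim T'=0$. By [Ki], the semisimple objects of dimension $d$ are the points of a quasi-projective variety $\mathfrak N_\zeta(d)$. The simple objects form an open subset $\mathfrak N^s_\zeta(d)$. The letter $S$ always denotes a simple object of $\mathcal A_\zeta$. We call
$$s_d=\chi(\mathfrak N_\zeta^s(d))\qquad(d\neq0)$$
the *exponents* of $\zeta$. They vanish unless $\zeta\cdot d=0$.

Following [CB2], form a graph $D_w$ by joining a new vertex to each $i\in I$ by $w_i$ edges. A *framed module* of dimension $v$ is a module for $D_w$ of dimension $(v,1)$. The varieties $\mathfrak M_\zeta(v,w)\supseteq\mathfrak M^s_\zeta(v,w)$ are the varieties $\mathfrak N\supseteq\mathfrak N^s$ for the graph $D_w$, the dimension $(v,1)$ and the parameter $(\zeta,-\zeta\cdot v)$. They are empty if $v\notin\mathbb N^I$. A framed module is *$\zeta$-semistable* if it lies in the corresponding category, and *$\zeta$-stable* if it is simple there.

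If $\zeta\cdot d\ne0$ for all $0<d\le v$, then $\mathfrak M_\zeta(v,w)$ is a smooth fine moduli space. Its Euler characteristic is the value at $1$ of the Kac polynomial of $D_w$ in dimension $(v,1)$. This is known from [CV], and for all graphs it is also the last assertion of Theorem 4.1. Hence
$$\chi(\mathfrak M_\zeta(v,w))=\chi(\mathfrak M(v,w))\quad\text{for such }\zeta.\tag{2.2}$$

### 2.2. Strata and generating series

We integrate constructible functions against the Euler characteristic. Such integrals can be computed fibrewise along any morphism. A point of $\mathfrak N_\zeta(\tau)$ is written $T=\bigoplus_SS^{\oplus t_S}$.

**Lemma 2.1.** *Let $e$ be an integer-valued function on simple objects which is constructible on each $\mathfrak N^s_\zeta(d)$. Then*
$$\sum_\tau Y^\tau\int_{\mathfrak N_\zeta(\tau)}\prod_S(-1)^{t_S}\binom{e(S)}{t_S}\,d\chi=\prod_d(1-Y^d)^{\int_{\mathfrak N^s_\zeta(d)}e\,d\chi}.$$

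*Proof.* Cut each $\mathfrak N^s_\zeta(d)$ into locally closed pieces on which $e$ is constant. Direct sum defines a bijective morphism onto $\mathfrak N_\zeta(\tau)$ from a disjoint union of products of symmetric powers of the pieces.

Consider a piece of Euler characteristic $c$. The locus of cycles on it having $k_t$ points of multiplicity $t$ has Euler characteristic
$$c(c-1)\cdots\big(c-\textstyle\sum_tk_t+1\big)\big/\prod_tk_t!.$$
By the multinomial theorem, this piece contributes the factor $\big((1-Y^d)^e\big)^c$. ∎

Every point of $\mathfrak M_\zeta(v,w)$ is uniquely the direct sum of a $\zeta$-stable framed module and a semisimple object of $\mathcal A_\zeta$. Put $Z^s_\zeta(w;x)=\sum_v\chi(\mathfrak M^s_\zeta(v,w))x^v$. Lemma 2.1 with $e=-1$ gives
$$Z_\zeta(w;x)=Z^s_\zeta(w;x)\cdot\sum_\tau\chi(\mathfrak N_\zeta(\tau))x^\tau=Z^s_\zeta(w;x)\prod_d(1-x^d)^{-s_d}.\tag{2.3}$$

### 2.3. Root systems

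The Kac polynomial $A_d(q)$ counts the absolutely indecomposable $\mathbb F_q$-representations of dimension $d$ of any orientation of $D$. By [Ka], it vanishes unless $d$ is a root, and it equals $1$ for real roots. In affine ADE type, $A_{m\delta}(q)=q+|I|-1$.

Let $R_\zeta$ be the set of roots $d$ with $\zeta\cdot d=0$. We define a subset $\Sigma\subseteq R_\zeta$ in two cases.

**(a) $R_\zeta$ is finite.** Multiples of imaginary roots are roots, so $R_\zeta$ consists of real roots. It is stable under its own reflections, and is therefore a finite root system in its span. Its Cartan integers $(\beta,\gamma)$ are symmetric, so its components are of ADE type and the form is positive definite on its span. Let $\Sigma$ be the base consisting of positive roots.

**(b) $D$ is of affine ADE type and $\zeta\cdot\delta=0$.** Let $R_1,\dots,R_r$ be the irreducible components of the system of finite roots orthogonal to $\zeta$, and let $\theta_a$ be the highest root of $R_a$. The real roots in $R_\zeta$ form $\bigcup_a(R_a+\mathbb Z\delta)$. Let $\Sigma$ consist of the simple roots of all the $R_a$ and the roots $\delta-\theta_a$.

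These cases cover every $\zeta$ on an affine ADE graph. Indeed, if $\zeta\cdot\delta\ne0$, then each string $\alpha+\mathbb Z\delta$ meets $R_\zeta$ at most once.

Let $D_\Sigma$ be the graph with vertex set $\Sigma$ and Cartan matrix $((\beta,\gamma))$. Objects attached to it carry a superscript $\Sigma$. The natural map $\mathbb Z^\Sigma\to\mathbb Z^I$ identifies the positive real roots of $D_\Sigma$ with those in $R_\zeta$. In case (b), $D_\Sigma$ has $r$ components, all affine, and the minimal imaginary root of each maps to $\delta$.

## 3. The substitution formula and its consequences

### 3.1. The substitution rule

**Definition 3.1.** Let $(s_d)$ be any family of integers indexed by $\mathbb N^I\setminus\{0\}$. Define $\Phi$ by
$$\Phi(Y)^\mu=\prod_d(1-Y^d)^{-s_d\,\mu\cdot d}\qquad(\mu\in\mathbb Z^I).$$
Starting from $(z_0,Y_0)=(x,1)$, set
$$Y_k=z_{k-1}Y_{k-1},\qquad z_k=z_{k-1}\Phi(Y_k)^C.\tag{3.1}$$
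Finally put
$$F=\prod_{k\ge1}\Phi(Y_k),\qquad\Omega=\prod_{k\ge1}\Phi(Y_k)^k,\qquad y=xF^C.$$

Eliminating the $z_k$ gives the recursion of the Introduction. The $i$-th entries of $z_k$ and $Y_k$ are $x_i$ and $x_i^k$, respectively, times series with constant term $1$. Thus the products converge, $(z_k,Y_k)\to(y,0)$, and $\mathbb Z[[y]]=\mathbb Z[[x]]$.

**Lemma 3.2.**

1. *We have $Y_k=y^k\prod_{l\ge1}\Phi(Y_l)^{-\min(k,l)C}$.*
2. *The coefficient of $y^d$ in $\log\Omega_i$ is $d_is_d$ plus a universal polynomial, without constant term, in the $s_e$ with $e<d$. In particular, the expansion of $\Omega$ in $y$ determines $(s_d)$.*
3. *Suppose that $(s_d)$ is the indicator function of a set $\Sigma$ as in §2.3. Apply Definition 3.1 also to $D_\Sigma$, with the indicator function of its simple roots, and set $x^\Sigma_\beta=x^\beta$. Then*
$$y^\beta=y^\Sigma_\beta,\qquad F^\mu=\prod_{\beta\in\Sigma}(F^\Sigma_\beta)^{\mu\cdot\beta},\qquad\Omega^\mu=\prod_{\beta\in\Sigma}(\Omega^\Sigma_\beta)^{\mu\cdot\beta}.$$

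*Proof.* Part (1) follows from $Y_k=z_0\cdots z_{k-1}$ and $z_j=y\prod_{l>j}\Phi(Y_l)^{-C}$.

By (1) and induction, the coefficients of $y^e$ in $Y_k/y^k$ are polynomials in the $s_{e'}$ with $e'\le e$. Part (2) now follows from $\log\Omega_i=-\sum_{k,e}k\,e_is_e\log(1-Y_k^e)$.

In (3) we have $\Phi(Y)^{C\beta}=\prod_{\gamma\in\Sigma}(1-Y^\gamma)^{-(\beta,\gamma)}$. Hence the series $z_k^\beta$ and $Y_k^\beta$ satisfy (3.1) for $D_\Sigma$, which gives all three identities. ∎

### 3.2. Proof of the substitution formula

Fix $\zeta$ and $w$, and let $(s_d)$ be the exponents of $\zeta$. Put
$$\widetilde{\mathfrak M}(v)=\mathfrak M_{\zeta+\varepsilon(1,\dots,1)}(v,w),$$
where $\varepsilon>0$ is rational and sufficiently small in terms of $v$. The stability inequalities show that this variety parametrises the $\zeta$-semistable framed modules $E$ with $\operatorname{Hom}(S,E)=0$ for all $S$. Such an $E$ has only scalar endomorphisms. It is $\zeta$-stable exactly when also $\operatorname{Hom}(E,S)=0$ for all $S$.

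Define
$$G_v(Y)=\int_{E\in\widetilde{\mathfrak M}(v)}\prod_S(1-Y^{\dim S})^{\hom(E,S)}\,d\chi,\qquad G(z,Y)=\sum_vG_v(Y)\,z^v .$$
The integrand is a polynomial of bounded degree, because $\bigoplus_SS^{\oplus\hom(E,S)}$ is a quotient of $E$. The next proof exhibits it as the pushforward of a constructible function. By the description above and (2.2),
$$G(z,1)=Z^s_\zeta(w;z),\qquad G(z,0)=Z(w;z).\tag{3.2}$$

**Proposition 3.3.** *In $\mathbb Z[Y][[z]]$ we have*
$$G(z,Y)=\Phi(zY)^{-w}\;G\big(z\,\Phi(zY)^C,\;zY\big).$$

*Proof.* Let $\mathfrak P(v,\tau)$ be the set of pairs $(E,M)$, where $E\in\widetilde{\mathfrak M}(v)$ and $M\subseteq E$ is a framed submodule such that $E/M$ is a semisimple object of $\mathcal A_\zeta$ of dimension $\tau$. This is a constructible subset of a relative quiver Grassmannian of the universal module. The submodule $M$ is $\zeta$-semistable and satisfies $\operatorname{Hom}(S,M)=0$ for all $S$. So we have maps
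$$\widetilde{\mathfrak M}(v)\xleftarrow{\ \pi_1\ }\mathfrak P(v,\tau)\xrightarrow{\ \pi_2\ }\widetilde{\mathfrak M}(v-\tau)\times\mathfrak N_\zeta(\tau),$$
both induced by morphisms, which send $(E,M)$ to $E$ and to $(M,E/M)$. Let $\ell$ denote length in $\mathcal A_\zeta$. We compute
$$N(v,\tau)=\int_{\mathfrak P(v,\tau)}(-1)^{\ell(E/M)}\,d\chi$$
along each of these maps.

A semisimple quotient $T=\bigoplus S^{\oplus t_S}$ of $E$ amounts to a choice of a $t_S$-dimensional subspace of each $\operatorname{Hom}(E,S)$. The fibres of $\pi_1$ are therefore disjoint unions of products of Grassmannians. The binomial theorem gives
$$\sum_\tau N(v,\tau)Y^\tau=G_v(Y).\tag{3.3}$$

Now fix $M\in\widetilde{\mathfrak M}(v)$ and $T=\bigoplus S^{\oplus t_S}$ of dimension $\tau$. An extension $0\to M\to E\to T\to0$ is given by linear maps
$$\operatorname{Hom}(S,T)\longrightarrow\operatorname{Ext}^1(S,M),$$
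one for each $S$. The module $E$ is $\zeta$-semistable. Since $\operatorname{Hom}(S,M)=0$, the kernel of the displayed map is $\operatorname{Hom}(S,E)$. Hence $E\in\widetilde{\mathfrak M}(v+\tau)$ exactly when all these maps are injective.

Two extensions give the same point of $\mathfrak P(v+\tau,\tau)$ exactly when they differ by $\operatorname{Aut}M\times\operatorname{Aut}T$, and $\operatorname{Aut}M=\mathbb C^\times$. The tautological extension thus gives a bijective morphism
$$\prod_S\operatorname{Gr}\big(t_S,\operatorname{Ext}^1(S,M)\big)\longrightarrow\pi_2^{-1}(M,T).$$
By (2.1) for the graph $D_w$,
$$\operatorname{ext}^1(S,M)=(w-Cv)\cdot\dim S+\hom(M,S),\tag{3.4}$$
and the last term vanishes for all but finitely many $S$. Integrate over $T$ using Lemma 2.1, and then over $M$. This gives
$$\sum_\tau N(v+\tau,\tau)Y^\tau=\Phi(Y)^{Cv-w}\,G_v(Y).\tag{3.5}$$

Combining (3.3) and (3.5), we obtain
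$$G(z,Y)=\sum_{v,\tau}N(v+\tau,\tau)\,z^v(zY)^\tau=\Phi(zY)^{-w}\sum_v\big(z\,\Phi(zY)^C\big)^v\,G_v(zY).\qquad∎$$

**Theorem 3.4.** *For every $D$, $\zeta$ and $w$, the substitution attached to the exponents of $\zeta$ satisfies*
$$Z^s_\zeta(w;x)=F^{-w}Z(w;y),\qquad Z_\zeta(w;x)=\prod_d(1-x^d)^{-s_d}\cdot F^{-w}Z(w;y).$$

*Proof.* Proposition 3.3 and (3.1) give $G(z_{k-1},Y_{k-1})=\Phi(Y_k)^{-w}G(z_k,Y_k)$. Iterating and letting $k\to\infty$, we get $G(x,1)=F^{-w}G(y,0)$. Now apply (3.2) and (2.3). ∎

The same equations give a finite formula for each stratum. It solves the recursion of [N3, §1(iv)].

**Corollary 3.5.** *We have*
$$\chi(\mathfrak M^s_\zeta(v,w))=\sum_{\tau_1\ge\tau_2\ge\cdots}\chi\big(\mathfrak M(v-\textstyle\sum_k\tau_k,\,w)\big)\displaystyle\prod_{k\ge1}[Y^{\tau_k-\tau_{k+1}}]\,\Phi(Y)^{-\mu_k}.$$
*Here the sum is over sequences in $\mathbb N^I$ with $\sum_k\tau_k\le v$, brackets extract a coefficient, and $\mu_k=w-C(v-\tau_1-\dots-\tau_k)$.*

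*Proof.* The left side is $\sum_\tau N(v,\tau)$. By (3.3) and (3.5),
$$N(v,\tau)=\sum_{\tau'\le\tau}N(v-\tau,\tau')\,[Y^{\tau-\tau'}]\,\Phi(Y)^{C(v-\tau)-w}.$$
Iterate, and use $N(u,0)=\chi(\mathfrak M(u,w))$. ∎

**Corollary 3.6.** *Let $D$ be arbitrary and $\zeta\ge0$. Then $s_d=1$ if $d=\alpha_i$ with $\zeta_i=0$, and $s_d=0$ otherwise. For $\zeta=0$ we have $Z(w;y)=F^w$. In particular, $Z(w;y)=\prod_iZ(\Lambda_i;y)^{w_i}$.*

*Proof.* The category $\mathcal A_\zeta$ consists of all modules supported on $I^0=\{i:\zeta_i=0\}$. For $\tau\in\mathbb N^{I^0}$, scaling the arrows contracts $\mathfrak N_\zeta(\tau)$ to a point. Hence (2.3) gives
$$\prod_d(1-x^d)^{-s_d}=\prod_{i\in I^0}(1-x_i)^{-1},$$
which determines the exponents. Each $\mathfrak M_0(v,w)$ is contractible for the same reason. So $Z^s_0(w;x)=1$, and Theorem 3.4 gives $Z(w;y)=F^w$. ∎

For example, in type $A_1$ with $\zeta=0$ we have $Z(\Lambda_1;y)=1+y$. Thus $F=1+xF^2$ is the Catalan series.

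### 3.3. Walls of finite and affine type

**Proposition 3.7.** *In cases (a) and (b) of §2.3, we have $s_\beta=1$ for $\beta\in\Sigma$. In case (b), $s_\delta=|I|-|\Sigma|$. All other exponents vanish. Moreover,*
$$F^\mu=\prod_{\beta\in\Sigma}Z^\Sigma\big(\Lambda_\beta;(y^\gamma)_{\gamma\in\Sigma}\big)^{\mu\cdot\beta}\cdot\prod_{k\ge1}(1-y^{k\delta})^{-s_\delta\,\mu\cdot\delta},$$
*where the last product is omitted in case (a).*

*Proof.* By Theorem 4.1 and Lemma 3.2(2), it suffices to check that the proposed family satisfies
$$\Omega^\mu=\prod_{\zeta\cdot d=0}(1-y^d)^{-A_d(1)\,\mu\cdot d}.$$

First take the indicator function of $\Sigma$. We compute its $\Omega$ by Lemma 3.2(3), applying Corollary 3.6 and Theorem 4.1 to $D_\Sigma$ with stability $0$. The result has one factor $(1-y^d)^{-\mu\cdot d}$ for each positive real root $d\in R_\zeta$. In case (a) there are no other factors, as required. In case (b) there are also $|\Sigma|$ such factors for each $d=k\delta$.

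In case (b), now introduce the exponent $s_\delta$. Since $C\delta=0$, this changes neither $Y_k$ nor $y$, and $Y_k^\delta=y^{k\delta}$. It multiplies $\Omega^\mu$ by $\prod_k(1-y^{k\delta})^{-s_\delta\,\mu\cdot k\delta}$. The required identity follows because $|\Sigma|+s_\delta=|I|=A_{k\delta}(1)$.

The formula for $F$ follows in the same way from Lemma 3.2(3) and Corollary 3.6. ∎

### 3.4. Two roots of unity

Let $\Sigma$ be a base of a finite ADE root system. For a weight $\nu$, let $e^\nu$ be the function $\xi\mapsto\exp(2\pi\sqrt{-1}(\nu,\xi))$ on $\mathbb C\Sigma$. Identify a dominant weight $\lambda$ with the framing vector $((\lambda,\beta))_{\beta\in\Sigma}$, and set
$$Q^\lambda=\sum_{\gamma\in\mathbb N\Sigma}\chi(\mathfrak M^\Sigma(\gamma,\lambda))\,e^{\lambda-\gamma}.$$
This is the character of a standard module [N3], so it is invariant under the Weyl group $W$. Let $Q_\beta$ be the character attached to the fundamental weight at $\beta$. Corollary 3.6 gives $Q^\lambda=\prod_\beta Q_\beta^{(\lambda,\beta)}$.

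**Proposition 3.8.** *Suppose that the root system is irreducible. Then:*

1. *$Q^\lambda(\rho/(h+1))=1$ for all dominant $\lambda$;*
2. *the $Q_\beta$ vanish at $\rho/h$ and form a system of local coordinates there.*

*Proof.* Part (1) is Nakajima's theorem [N3, Theorem 2 and §1(iv)].

For (2), we use the following known fact. The Macdonald polynomial $P_\lambda(q,t)$ at $t=0$ has coefficients in $\mathbb Z[q]$, and it specialises to $Q^\lambda$ at $q=1$. Indeed, the standard module is the local Weyl module of the current algebra [KN], whose graded character is $P_\lambda(q,0)$ by [FL, Io].

For $0<q<1$, put $g_q(\theta)=\prod_{k\ge0}|1-q^ke^{2\pi\sqrt{-1}\theta}|^2$. Let $\mathfrak a$ be the fundamental alcove. For $\lambda\neq0$, the orthogonality of $P_\lambda$ and $P_0=1$ [Ma] reads
$$\int_{\mathfrak a}P_\lambda(q,0)(\xi)\prod_{\alpha>0}g_q((\alpha,\xi))\,d\xi=0 .$$
As $q\to1$, Riemann sums give
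$$\log(1/q)\,\log g_q(\theta)\longrightarrow-2\sum_{n\ge1}\frac{\cos2\pi n\theta}{n^2}=-2\pi^2\Big(\theta^2-\theta+\frac16\Big),$$
uniformly on compact subsets of $(0,1)$. The function $g_q$ is symmetric about $1/2$ and increasing on $[0,1/2]$. Hence the left side is at most the limit plus $o(1)$, uniformly on all of $[0,1]$. Furthermore,
$$\sum_{\alpha>0}\big((\alpha,\xi)^2-(\alpha,\xi)\big)=h\,|\xi-\rho/h|^2-|\rho|^2/h,$$
and $\rho/h$ is an interior point of $\mathfrak a$. The weight in the integral, normalised to total mass one, therefore converges to the point mass at $\rho/h$. Since $P_\lambda(q,0)\to Q^\lambda$ uniformly on $\mathfrak a$, we get $Q^\lambda(\rho/h)=0$.

Each $Q_\beta$ has the exponential of a fundamental weight as its unique maximal term. So the $Q_\beta$ freely generate the ring of $W$-invariant regular functions on the torus $\mathbb C\Sigma/\mathbb Z\Sigma$ [Bo, VI.3.4]. An interior point of the alcove has trivial stabiliser in the affine Weyl group. The quotient by $W$ is thus étale at $\rho/h$, and the $Q_\beta$ are local coordinates. ∎

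Keep the root system irreducible. For any weight $\lambda$, let $B_\lambda$ be the set of dominant weights in $\lambda+\mathbb Z\Sigma$ that do not lie in $\lambda+\mathbb N\Sigma$. This set is finite, because all entries of the inverse Cartan matrix are positive. It is empty if all coordinates of $\lambda$ in the basis $\Sigma$ are smaller than $1$.

Let $[Q^{\lambda'}]$ extract a Taylor coefficient at $\rho/h$ in the coordinates $Q_\beta$. Define
$$p_\lambda(\nu)=\sum_{\lambda'\in B_\lambda}[Q^{\lambda'}]\exp\big(2\pi\sqrt{-1}\,(\nu,\xi-\rho/h)\big).\tag{3.6}$$
This is a polynomial in $\nu$, since $\xi-\rho/h$ is a power series in the $Q_\beta$ without constant term. Put
$$K_\lambda(\nu)=e^\nu\big(\rho/(h+1)\big)-p_\lambda(\nu)\,e^\nu(\rho/h).$$
For a reducible root system, define $K_\lambda$ as the product over its components.

**Theorem 3.9.** *Suppose that $R_\zeta$ is finite. For all $v\in\mathbb Z^I$ and $w\in\mathbb N^I$,*
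$$\chi(\mathfrak M_\zeta(v,w))=\sum_{u\in v+\mathbb Z\Sigma}K_{\lambda(v)}(\lambda(u))\,\chi(\mathfrak M(u,w)),$$
*and the sum has finitely many nonzero terms.*

*Proof.* If a framed module of dimension $u$ is stable for some parameter, then (2.1) gives $(u,u)\le2w\cdot u$. The form is positive definite on $\mathbb Z\Sigma$, so only finitely many $u\in v+\mathbb Z\Sigma$ occur.

Theorem 3.4 can be written as
$$Z(w;y)=\sum_u\chi(\mathfrak M^s_\zeta(u,w))\,y^uF^{w-Cu}.$$
By Proposition 3.7, there is a simple object of each dimension $\beta\in\Sigma$. So (3.4) shows that $\lambda(u)$ is dominant whenever $\mathfrak M^s_\zeta(u,w)\ne\emptyset$.

Insert the formula for $F$ from Proposition 3.7. Keep the monomials $y^u$ with $u\in v+\mathbb Z\Sigma$, and replace each by $e^{\lambda(u)}$. Since $\lambda(u+\gamma)=\lambda(u)-\gamma$ for $\gamma\in\mathbb Z\Sigma$, we obtain
$$\sum_{u\in v+\mathbb Z\Sigma}\chi(\mathfrak M(u,w))\,e^{\lambda(u)}=\sum_{u\in v+\mathbb Z\Sigma}\chi(\mathfrak M^s_\zeta(u,w))\,Q^{\lambda(u)}.\tag{3.7}$$

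Let $\lambda=\lambda(v)$, and apply the linear functional $e^\nu\mapsto K_\lambda(\nu)$ to (3.7). On an irreducible component this functional is
$$f\longmapsto f\big(\rho/(h+1)\big)-\sum_{\lambda'\in B_\lambda}[Q^{\lambda'}]f .$$
Use Proposition 3.8 and multiply over the components. For dominant $\lambda'\in\lambda+\mathbb Z\Sigma$, the functional sends $Q^{\lambda'}$ to $1$ if $\lambda'\in\lambda+\mathbb N\Sigma$, and to $0$ otherwise. The right side of (3.7) thus becomes
$$\sum_{u\in v-\mathbb N\Sigma}\chi(\mathfrak M^s_\zeta(u,w)).$$
By (2.3) and Proposition 3.7, this equals $\chi(\mathfrak M_\zeta(v,w))$. ∎

**Remark 3.10.** Let $D$ be affine, let $0\ne\zeta\ge0$, and put $I^0=\{i:\zeta_i=0\}$. Then $\Sigma=\{\alpha_i:i\in I^0\}$. If the $v_i$ with $i\in I^0$ are large, all the sets $B_\lambda$ are empty. The kernel is then
$$\exp\Big(2\pi\sqrt{-1}\sum_{j\in I^0}\frac{c_j\,(w-Cu)_j}{h_j+1}\Big),$$
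where $\rho=\sum_jc_j\alpha_j$ and $h_j$ is the Coxeter number of the component containing $j$. This is the substitution of [BGS, Theorem 1.1], including its constant factor.

### 3.5. Quasimodularity

By a *quasimodular form of mixed weight* we mean a finite linear combination of iterated derivatives $(q\,d/dq)^j$, $j\geq 0$, of modular forms of integral or half-integral weight for congruence subgroups.

**Theorem 3.11.** *Let $D$ be of affine ADE type and $\zeta\cdot\delta\ne0$. Let $w=\Lambda_{i_1}+\dots+\Lambda_{i_r}$ with all $\delta_{i_j}=1$. For every $v\in\mathbb Z^I$, the series*
$$H_v(q)=\prod_{k\ge1}(1-q^k)^{r|I|}\sum_{m\in\mathbb Z}\chi(\mathfrak M_\zeta(v+m\delta,w))\,q^m$$
*is a rational power of $q$ times a quasimodular form of mixed weight. For $w=\Lambda_0$ and $\lambda=\lambda(v)$,*
$$H_v(q)=q^{\frac12(v,v)-v_0-\frac12(\lambda,\lambda)}\sum_{\nu\in\lambda+\mathbb Z\Sigma}K_\lambda(\nu)\,q^{(\nu,\nu)/2}.$$

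*Proof.* If $\delta_i=1$, then by [GNS, N3] and a diagram automorphism,
$$Z(\Lambda_i;y)=\prod_{k\ge1}(1-y^{k\delta})^{-|I|}\sum_{u\in\mathbb Z^I,\ u_i=0}y^{u+\frac12(u,u)\delta}.$$
Multiply these series using Corollary 3.6, and apply Theorem 3.9. The weight $\lambda(u)$ depends only on $u$ modulo $\delta$. The linear form $\phi(u)=\zeta\cdot u/\zeta\cdot\delta$ vanishes on $\Sigma$ and equals $1$ on $\delta$. Hence
$$H_v(q)=\sum_{u^1,\dots,u^r}K_{\lambda(v)}\big(\lambda(u^1+\dots+u^r)\big)\,q^{\sum_j\left(\frac12(u^j,u^j)+\phi(u^j)\right)-\phi(v)},$$
where $u^j\in\mathbb Z^I$ vanishes at $i_j$, and $\sum_ju^j\in v+\mathbb Z\Sigma+\mathbb Z\delta$.

The summation range is a coset of a lattice on which $\sum_j(u^j,u^j)$ is positive definite. The kernel is polynomial on each coset of some sublattice of finite index. Complete the square, and write each polynomial as a sum of homogeneous harmonic polynomials times powers of the quadratic form. Theta series of rational lattice cosets with homogeneous harmonic coefficients are modular [Sh, §2]. The powers of the quadratic form produce derivatives. This proves the first claim.

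For $w=\Lambda_0$, write $u^1=v+\gamma-(v_0+\gamma_0)\delta$ with $\gamma\in\mathbb Z\Sigma$. The exponent of $q$ becomes $\frac12(v,v)-v_0-(\lambda,\gamma)+\frac12(\gamma,\gamma)$. Setting $\nu=\lambda-\gamma$ gives the formula. ∎

The hypothesis $\zeta\cdot\delta\ne0$ cannot be dropped: for $\zeta=0$ and $v=0$, the sum over $m$ is $1/(1-q)$.

### 3.6. A negative Euler characteristic

Let $D$ be the star with centre $c$ and leaves $1,\dots,m$, and let $w=\Lambda_c$. We work modulo the squares of the leaf variables and put $u=y_1+\dots+y_m$.

First take $\zeta=0$, and let $a_k=\prod_l\Phi_c(Y_l)^{\min(k,l)}$. Then $a_0=1$, and $a_1=Z(\Lambda_c;y)$ by Corollary 3.6. By Lemma 3.2(1), the entry of $Y_l$ at a leaf $j$ is $y_ja_1$ for $l=1$ and zero for $l>1$. The same lemma then gives
$$a_{k+1}a_{k-1}=a_k^2-y_c^k\,e^{ua_1}\qquad(k\ge1).$$
It follows that $(a_{k+1}+y_ca_{k-1})/a_k$ is independent of $k$, so it equals its limit $1+y_c$. For $k=1$ this says
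$$(a_1-1)(a_1-y_c)=y_ce^{ua_1}.$$

Now let $\zeta$ be $1$ at the centre and $0$ at the leaves. The substitution is $y_j=x_j$ and $y_c=x_ce^{-u}$, and $F_c=1$. Theorem 3.4 gives $Z_\zeta(\Lambda_c;x)=e^u(1+f)$, where $f$ is divisible by $x_c$ and
$$f\,(1+f-x_ce^{-u})=x_ce^{uf}.$$
With $g=e^{-u}+u-1$, the coefficient of $x_c^4$ in $f$ is
$$g^3-3g^2+g+\tfrac32u^2g-\tfrac12u^2+\tfrac16u^3.$$
For $v=(4;1,\dots,1)$ and $m\ge3$ we conclude that
$$\chi(\mathfrak M_\zeta(v,\Lambda_c))=(-2)^m-(-1)^m(3m+6)+16\binom m3-16\binom m2+10m-5 .$$
This equals $1$ for $m=4$, where the variety is a point, and $-144$ for $m=11$. In particular, Euler characteristics of singular quiver varieties are not bounded below.

## 4. The exponents: Kac polynomials and a classical limit

This section proves the remaining part of Theorem 1.1.

**Theorem 4.1.** *The exponents of $\zeta$ are the unique family of integers for which*
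$$\Omega^\mu=\prod_{d\ne0,\ \zeta\cdot d=0}(1-y^d)^{-A_d(1)\,\mu\cdot d}\qquad(\mu\in\mathbb Z^I).$$
*In particular, $s_d=A_d(1)$ if $d$ is minimal among the nonzero vectors in $\mathbb N^I$ orthogonal to $\zeta$.*

We count modules over $\mathbb F_q$ in two ways and let $q\to1$. The first count is due to Mozgovoy [M2] for $\zeta=0$, and its Harder–Narasimhan step follows [MS]. The second uses the Möbius inversion of [Re, MR] and has the shape of Hua's formula [Hu]; compare [BSV] for nilpotent modules. Classical limits of such sums appear in [KS, RV].

### 4.1. Counting over finite fields

Write $(t)_m=(1-t)\cdots(1-t^m)$ and
$$\operatorname{Exp}\Big(\sum_da_d(q)y^d\Big)=\exp\Big(\sum_{n\geq 1}\sum_d\frac{a_d(q^n)}ny^{nd}\Big).$$
We will use Euler's identity $\sum_mu^m/(t)_m=\exp\sum_{n\geq1}u^n/(n(1-t^n))$.

For a module $M$ over $\mathbb F_q$ of dimension $d$, put
$$\operatorname{wt}(M)=\frac{q^{(d,d)/2}\,y^d}{|\operatorname{Aut}M|}.$$
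Let $V_\zeta$ be the sum of these weights over the isomorphism classes in $\mathcal A_\zeta$. Let $g^E_{MN}$ count the submodules of $E$ that are isomorphic to $N$ and have quotient isomorphic to $M$. Riedtmann's formula gives
$$\sum_{[E]}\frac{g^E_{MN}}{|\operatorname{Aut}E|}=\frac{|\operatorname{Ext}^1(M,N)|}{|\operatorname{Hom}(M,N)|\,|\operatorname{Aut}M|\,|\operatorname{Aut}N|}.$$
By (2.1), this becomes
$$\sum_{[E]}g^E_{MN}\operatorname{wt}(E)=|\operatorname{Hom}(N,M)|\operatorname{wt}(M)\operatorname{wt}(N).\tag{4.1}$$

**Lemma 4.2.** *We have $V_\zeta=\operatorname{Exp}\big(\frac q{q-1}\sum_{\zeta\cdot d=0}A_d(q)y^d\big)$.*

*Proof.* Orient $D$. A representation $X$ of the resulting quiver extends to a module in $|\operatorname{Ext}^1(X,X)|$ ways, where the Ext group is that of the quiver. If $X$ has dimension $d$, this number is $q^{-(d,d)/2}|\operatorname{End}X|$. By the Krull–Schmidt theorem,
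$$V_0=\sum_{[X]}\frac{|\operatorname{End}X|}{|\operatorname{Aut}X|}\,y^{\dim X}=\prod_{X\text{ indecomposable}}\ \sum_{m\geq0}\frac{y^{m\dim X}}{(q_X^{-1})_m},$$
where $q_X$ is the order of the residue field of $\operatorname{End}X$. Indecomposables with $q_X=q^r$ and dimension $rd$ correspond to Frobenius orbits of length $r$ of indecomposables of dimension $d$ over $\overline{\mathbb F}_q$. Euler's identity now proves the case $\zeta=0$.

For general $\zeta$, every module has a unique three-step filtration whose factors have positive, zero and negative Harder–Narasimhan slopes. There are no nonzero maps from an earlier factor to a later one. So (4.1) gives $V_0=V_+V_\zeta V_-$, where the nonconstant monomials $y^d$ in $V_\pm$ satisfy $\pm\zeta\cdot d>0$. Take logarithms and keep the terms with $\zeta\cdot d=0$. ∎

Let $\sigma_d(q)$ be the number of absolutely simple objects of $\mathcal A_\zeta$ of dimension $d$ over $\mathbb F_q$. Define
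$$B(u)=\sum_db_du^d=\operatorname{Exp}\Big(\frac1{1-q}\sum_d\sigma_d(q)u^d\Big).$$
For a finitely supported sequence $n=(n_1,n_2,\dots)$ in $\mathbb N^I$, let $Ln$ be the sequence with $(Ln)_k=\sum_l\min(k,l)\,Cn_l$.

**Lemma 4.3.** *We have*
$$V_\zeta^{-1}=\sum_nq^{n\cdot Ln/2}\prod_{k\ge1}b_{n_k}y^{kn_k}.$$
*Moreover, $\sigma_d$ is a polynomial in $q$, and $\sigma_d(1)=s_d$.*

*Proof.* We work in $\mathcal A_\zeta$. Let $\operatorname{inj}(T,E)$ be the number of injections $T\to E$, and put $J(T)=\sum_{[E]}\operatorname{inj}(T,E)\operatorname{wt}(E)$. Thus $J(0)=V_\zeta$. Sum (4.1) over $M$ with $N=T$, and sort the maps $T\to M$ by their kernels. With $\tau=\dim T$, this gives
$$J(T)=q^{(\tau,\tau)/2}y^\tau\sum_{T'\subseteq T}J(T/T').$$
Iterating, we find
$$J(T)=V_\zeta\sum_{T=T_1\twoheadrightarrow T_2\twoheadrightarrow\cdots}\ \prod_kq^{(\dim T_k,\dim T_k)/2}\,y^{\dim T_k}.\tag{4.2}$$
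The sum is over chains of quotients of $T$ that are eventually zero, with repetitions allowed.

For semisimple $T=\bigoplus S^{\oplus t_S}$, put $b(T)=\prod_S1/(q_S)_{t_S}$, where $q_S=|\operatorname{End}S|$. If $E$ has socle $\bigoplus S^{\oplus m_S}$, then
$$\sum_{[T]}b(T)\operatorname{inj}(T,E)=\prod_S\sum_t(-1)^tq_S^{\binom t2}\binom{m_S}t_{q_S}.$$
By the $q$-binomial theorem, this vanishes unless $E=0$. Hence $\sum_{[T]}b(T)J(T)=1$.

Insert (4.2) into this identity. The number of chains with prescribed isomorphism classes $N_k=\ker(T_k\to T_{k+1})$ is a product of Gaussian multinomial coefficients, equal to $\prod_kb(N_k)/b(T)$. With $n_k=\dim N_k$, we have
$$\sum_k(\dim T_k,\dim T_k)=n\cdot Ln,\qquad\sum_k\dim T_k=\sum_kkn_k.$$
Finally, $\sum_{[T]}b(T)u^{\dim T}=B(u)$. This follows from Euler's identity as in Lemma 4.2, using Galois descent for stable representations [Re, §4]. The formula is proved.

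The coefficient of $y^d$ in this formula is $q^{(d,d)/2}b_d$ plus terms involving only the $b_e$ with $e<d$. By Lemma 4.2 and induction, $\sigma_d$ is a rational function of $q$. It is an integer at every prime power, so it is a polynomial. By [Se] and Lang's theorem, it counts the $\mathbb F_q$-points of the model of $\mathfrak N^s_\zeta(d)$ given by geometric invariant theory over $\mathbb Z$. Katz's theorem [HR, Appendix] says that the value at $1$ of such a counting polynomial is the Euler characteristic. ∎

### 4.2. The limit $q\to1$

*Proof of Theorem 4.1.* We now treat $q$ as an indeterminate. Introduce tuples of variables $u_1,u_2,\dots$, giving the entries of $u_k$ degree $k$, and put
$$\Theta=\sum_nq^{n\cdot Ln/2}\prod_kb_{n_k}u_k^{n_k}.$$
For any sequence $\nu=(\nu_k)$ in $\mathbb Z^I$, let $\Theta_\nu$ be obtained from $\Theta$ by the shift $u_k^d\mapsto q^{-\nu_k\cdot d}u_k^d$. This shift multiplies $\prod_kB(u_k)$ by
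$$\sum_mc_{\nu,m}u^m=\operatorname{Exp}\Big(\sum_{k,d}\sigma_d(q)\,\frac{q^{-\nu_k\cdot d}-1}{1-q}\,u_k^d\Big).$$
This series is regular at $q=1$, where it equals $\prod_k\Phi(u_k)^{\nu_k}$.

Put $r_\nu=\Theta_\nu/\Theta$. Expanding $(m+n)\cdot L(m+n)$ gives
$$r_\nu=\sum_mc_{\nu,m}\,q^{m\cdot Lm/2}\,u^m\,r_{-Lm}.\tag{4.3}$$
The term $m=0$ is $1$. By induction on the degree, simultaneously for all $\nu$, every coefficient of $r_\nu$ is regular at $q=1$. Denote the specialisation by $\bar r_\nu$.

The series $r_{\nu+\nu'}$ is $r_{\nu'}$ times a shift of $r_\nu$, so $\bar r_{\nu+\nu'}=\bar r_\nu\bar r_{\nu'}$. Up to degree $N$, the series $r_\nu$ depends only on $\nu_1,\dots,\nu_N$. Therefore $\bar r_\nu=\prod_k\Psi_k^{\nu_k}$ for some tuples of series $\Psi_k$. At $q=1$, equation (4.3) becomes
$$\Psi_k=\Phi(U_k),\qquad\text{where}\quad U_k=u_k\prod_l\Psi_l^{-\min(k,l)C}.$$

Set $u_k=y^k$ and $U_0=1$. Then $U_{k+1}U_{k-1}=U_k^2\,\Phi(U_k)^C$. With $x=U_1$, it follows that $U_k=Y_k$ and $y=xF^C$, as in Definition 3.1.

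Take $\nu_k=k\mu$. On the one hand, $\bar r_\nu=\Omega^\mu$. On the other hand, the shift is now $y^d\mapsto q^{-\mu\cdot d}y^d$, so Lemmas 4.2 and 4.3 give
$$r_\nu=\operatorname{Exp}\Big(\sum_{\zeta\cdot d=0}qA_d(q)\,\frac{q^{-\mu\cdot d}-1}{1-q}\,y^d\Big).$$
At $q=1$ this is the product in the theorem. Uniqueness and the last assertion follow from Lemma 3.2(2). ∎
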